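\documentclass[10pt]{article}
\usepackage[top=1in,bottom=1in,left=1.5in,right=1.5in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\per}{\mathop{\mathrm{perm}}\nolimits}
\newcommand{\wt}{\mathop{\mathrm{wt}}\nolimits}
\newcommand{\eul}{\mathop{\mathrm{Eul}}\nolimits}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\hs}{\hspace*{\parindent}}
\newcommand{\proof}{\hs \textbf{Proof.\ }}
\newcommand{\qed}{\hspace*{\fill} $\Box$\\}

\newtheorem{theo}{\bfseries \hs Theorem}[section]
\newtheorem{prop}[theo]{\bfseries \hs Proposition}
\newtheorem{lemma}[theo]{\bfseries \hs Lemma}
\newtheorem{corol}[theo]{\bfseries \hs Corollary}
\newtheorem{con}[theo]{\bfseries \hs Conjecture}
\newtheorem{rem}[theo]{\bfseries \hs Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Matchings in regular bipartite graphs:\\
a polynomial improvement of the lower bounds}
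\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for each fixed $r\ge 3$ an $r$-regular bipartite graph on $2n$
vertices has at least $n^{1/4-o(1)}\big((r-1)^{r-1}/r^{r-2}\big)^n$ perfect
matchings. This exceeds the bounds of Schrijver and Gurvits by a power of $n$.
More generally, we improve the bound of Csikv\'ari and Lelarge for
$m$-matchings by the factor $\big(\frac{n}{n-m+1}\big)^{1/4}n^{-o(1)}$. The
result holds for the subpermanent sums of all doubly stochastic matrices with
at most $r$ nonzero entries in each column. The exponent $1/4$ cannot be
replaced by a number larger than $1/2$. The main tool is a lower bound, with
the optimal power of the number of vertices, for Eulerian orientations of
$4$-regular graphs.
\\[\baselineskip] 2020 Mathematics Subject Classification: 05A16, 05C30,
05C70, 15A15, 82B20
\end{abstract}

\section{Introduction}

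This paper is concerned with the least possible number of matchings of a given
size in a regular bipartite graph. Let $\Gamma(n,r)$ be the set of $r$-regular
bipartite multigraphs with $n$ vertices in each class, and let $\phi_G(m)$ be
the number of matchings of $G$ with $m$ edges. For a matrix $B$ let $\per_m B$
be the sum of the permanents of its $m\times m$ submatrices. Write
$\Omega(n,r)$ for the set of $n\times n$ doubly stochastic matrices having at
most $r$ nonzero entries in every column. If $G\in\Gamma(n,r)$ has the
biadjacency matrix $rB$, then $B\in\Omega(n,r)$ and $\phi_G(m)=r^m\per_m B$.

Voorhoeve \cite{Voo} for $r=3$, and Schrijver \cite{Sc2} for all $r$, proved
that
\begin{equation}\label{schr}
\phi_G(n)\ge \Big(\frac{(r-1)^{r-1}}{r^{r-2}}\Big)^n,\qquad G\in\Gamma(n,r).
\end{equation}
Gurvits \cite{Gu1} used hyperbolic polynomials to extend this to
$\Omega(n,r)$, and gained a factor which depends only on $r$. See also
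\cite{Woo} for a recent discussion of this factor. By the averaging argument
of Schrijver and Valiant \cite{SV}, no factor of larger order than $\sqrt n$
can be gained.

Friedland and Gurvits \cite{FG} treated $m<n$. From their generalized
Friedland-Tverberg inequality they derived lower bounds for $\per_m B$ on
$\Omega(n,r)$ \cite[Theorems 3.3, 5.4, 5.6]{FG}, which have the right
exponential order when $m/n\to r/(r+s)$, $s=0,1,\ldots$. Gurvits \cite{Gu2}
obtained the right exponential order of $\phi_G(m)$ at all densities. The best
known inequality for general $m$ is
\begin{equation}\label{known}
\per_m B\ge L_r(n,m):={n\choose m}\Big(1-\frac mn\Big)^{-(n-m)}
\Big(1-\frac m{rn}\Big)^{rn-m},\qquad B\in\Omega(n,r).
\end{equation}
It is due to Csikv\'ari \cite{Csi} for graphs and to Lelarge \cite{Lel} for
matrices. A proof by stable polynomials for graphs is in \cite{GL}. For $m=n$
it gives (\ref{schr}). Csikv\'ari also showed that (\ref{known}) is optimal up
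to a constant factor as long as $m/n$ stays away from $1$. What remains is the
range $n-m=o(n)$, which includes the perfect matchings. As far as we know,
(\ref{known}) has not been improved there by any unbounded factor.

Our main result, Theorem \ref{main}, states that for $r\ge3$
\begin{equation}\label{new}
\per_m B\ge \Big(\frac{n}{n-m+1}\Big)^{1/4}e^{-C(\log\log 3n)^2}L_r(n,m),
\qquad B\in\Omega(n,r),\ 1\le m\le n,
\end{equation}
where $C$ depends only on $r$. Nothing is assumed about girth or expansion.
The gain is a power of $n$ whenever $n-m\le n^{1-\varepsilon}$. In particular
(\ref{schr}) can be multiplied by $n^{1/4-o(1)}$. This is false for $r=2$. The
largest exponent that could stand in (\ref{new}) is $1/2$. We conjecture that
$1/2$ is the truth, but we do not prove it.

The proof starts from the observation of Csikv\'ari \cite{Csi} that a $2$-lift
of a bipartite graph has at most as many matchings as two disjoint copies. We
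apply such a comparison to the \emph{average} over all $2$-lifts, a quantity
studied by Ng and Vontobel \cite{NV}. When two copies of this average are
superimposed, a $4$-regular graph appears, and the gain over a further lift is
the ratio of its number of Eulerian orientations to the classical lower bound
$(3/2)^v$ of Schrijver \cite{Sc1}. We show that this ratio is at least
$v^{1/2-o(1)}$. Eulerian orientations were used to compare graphs with their
lifts by Csikv\'ari and Imolay \cite{CI}. Lower bounds for their number in
terms of the cycles of the graph are given in \cite{BC} and \cite{SVY}.

The paper is arranged as follows. \S2 contains the notation and the known
facts on matching polynomials and lifts. \S3 treats Eulerian orientations.
In \S4 we compare two copies of a matrix with its lifts. In \S5 we prove
(\ref{new}). \S6 gives the upper bound and the conjecture.

\section{Matching polynomials and lifts}

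\textbf{Definitions and Notations}

\begin{enumerate}
\item
The integer $r\ge3$ is fixed. The letter $C$ denotes positive constants which
depend at most on $r$ and may change from line to line. We put $0^0=1$ and
$\omega(n):=(\log\log 3n)^2$. The function $\omega$ is increasing,
$\omega(1)>0$, and
\begin{equation}\label{omega}
\omega(2^kn)\le 2\omega(n)+2\log^2(k+1).
\end{equation}

\item
A matrix $B=(b_{ij})\in\Omega(n,r)$ is viewed as a weighted bipartite graph.
Its vertices are the rows and the columns, and its edge set $E$ consists of
the positive entries. We let $\beta_j:=\max_i b_{ij}\ge 1/r$.

\item
For $y\ge0$ the weight of a matching $M$ is
$\wt(M):=y^{n-\#M}\prod_{e\in M}b_e$, and
$$Z_B(y):=\sum_M\wt(M)=\sum_{m=0}^n y^{n-m}\per_m B,\qquad \per_0B:=1.$$
Matchings are identified with their indicator functions on $E$.

\item
For $p\in(0,1]$ let
$$y(p):=\frac{(1-p)^2}{p(1-p/r)},\qquad
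\theta(p):=\frac1p\Big(1-\frac pr\Big)^{r-1}.$$
Both functions are decreasing, and $y$ maps $(0,1]$ onto $[0,\infty)$.

\item
For $\sigma\in\{0,1\}^E$ the \emph{$2$-lift} $B^\sigma\in\Omega(2n,r)$ is
obtained by replacing each positive entry $b_e$ with the block
$b_e\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ if $\sigma_e=0$,
and with $b_e\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ if
$\sigma_e=1$. Zero entries become zero blocks. With $\E_\sigma$ the uniform
average, put
$$A_B(y):=\E_\sigma Z_{B^\sigma}(y).$$

\item
A \emph{double matching} is a function $\gamma:E\to\{0,1,2\}$ whose sum
$\deg_\gamma u$ at each vertex $u$ is at most $2$. The edges with $\gamma_e=1$
form disjoint paths and cycles. Let $c(\gamma)$ be the number of these cycles,
and let
$$\wt(\gamma):=\prod_e b_e^{\gamma_e}\prod_u\tau_{2-\deg_\gamma u},\qquad
\tau_0:=1,\quad \tau_1:=\sqrt{2y},\quad \tau_2:=y.$$
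\end{enumerate}

We use the following three results. The first one is \cite[Theorem 4]{Lel},
applied with the substochastic matrix $pB$.

\begin{theo}\label{cited}
Let $B$ be an $n\times n$ doubly stochastic matrix.
\begin{enumerate}
\item (Lelarge) For $1\le m\le n$ and $p=m/n$,
$$\per_mB\ge{n\choose m}(1-p)^{-(n-m)}\prod_{i,j}(1-pb_{ij})^{1-pb_{ij}}.$$
\item (Heilmann-Lieb \cite{HL}) $Z_B(y)=\prod_{i=1}^n(y+\xi_i)$ with all
$\xi_i>0$.
\item (Hoeffding \cite{Hoe}) If a sum of $n$ independent Bernoulli variables
has an integer mean $j$, then it equals $j$ with probability at least
${n\choose j}(\frac jn)^j(1-\frac jn)^{n-j}$.
\end{enumerate}
\end{theo}

\begin{lemma}\label{base}
Let $B\in\Omega(n,r)$ and $p\in(0,1]$. Then
$$Z_B(y(p))\ge\theta(p)^n\exp\Big(\frac{p^2}2\sum_{j=1}^n
\big(\beta_j-\tfrac1r\big)^2\Big).$$
\end{lemma}

\proof
By continuity we may take $p$ rational. Apply part 1 of Theorem \ref{cited} to
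the direct sum of $N$ copies of $B$, with $m=pNn$ an integer. Use
${Nn\choose m}p^m(1-p)^{Nn-m}\ge\frac1{Nn+1}$, take $N$-th roots and let
$N\to\infty$. This gives
$$Z_B(y)\ge\big(y^{1-p}p^{-p}(1-p)^{-2(1-p)}\big)^n
\prod_{i,j}(1-pb_{ij})^{1-pb_{ij}}.$$
The function $(1-x)\log(1-x)$ vanishes at $0$ and has second derivative at
least $1$ on $[0,1)$. A column of $pB$ has sum $p$ and at most $r$ nonzero
entries. Hence column $j$ contributes to the product at least
$(1-p/r)^{r-p}\exp(\frac{p^2}2(\beta_j-\frac1r)^2)$. Now substitute $y=y(p)$.
\qed

The next lemma is known \cite{Csi,Lel,NV}. We include the short argument,
since its formulas are needed in \S4.

\begin{lemma}\label{lift}
For every double matching $\gamma$,
\begin{equation}\label{split}
\sum_{M+M'=\gamma}\wt(M)\wt(M')=2^{c(\gamma)}\wt(\gamma).
\end{equation}
Furthermore $Z_{B^\sigma}(y)\le Z_B(y)^2$ for all $\sigma$, and
\begin{equation}\label{avg}
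A_B(y)=\sum_\gamma\wt(\gamma)\le Z_B(y)^2.
\end{equation}
\end{lemma}

\proof
Each path and each cycle of $\gamma$ splits in two ways between $M$ and $M'$.
The factor $2$ of a path is supplied by the factors $\tau_1$ at its two ends.
This proves (\ref{split}).

A matching of $B^\sigma$ projects to a double matching. In the other
direction, an edge with $\gamma_e=2$ lifts in one way, and a path lifts in two
ways. A cycle has even length. So it lifts in two ways if the sum of $\sigma$
along it is even, and does not lift otherwise. Thus the matchings above
$\gamma$ have total weight $2^{c(\gamma)}\wt(\gamma)$ or $0$, and the first
case has probability $2^{-c(\gamma)}$ for a uniform $\sigma$.
\qed

\section{Eulerian orientations}

In this section $H$ is a finite multigraph, possibly with loops. It may also
have \emph{legs}, that is, half-edges attached to one vertex only. Every vertex
carries $2$ or $4$ half-edges. Let $v$ be the number of vertices of degree $4$
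and $\ell$ the number of legs. An orientation of the edges and legs is
\emph{Eulerian} if the in-degree equals the out-degree at every vertex. The
number of such orientations is denoted by $\eul(H)$. All constants in this
section are absolute.

Split the half-edges at each vertex into pairs, uniformly and independently.
Following the pairs decomposes $H$ into $\ell/2$ trails which join two legs,
and a random number $c$ of closed trails. Define
$$T(H):=\E\,2^c\ge1.$$
At a vertex of degree $4$, exactly two of the three pairings match the incoming
half-edges of a given Eulerian orientation with the outgoing ones. Double
counting gives the classical identity (see \cite{LV,Sc1})
\begin{equation}\label{eulT}
\eul(H)=(3/2)^v\,2^{\ell/2}\,T(H).
\end{equation}

We first find many cycles of moderate length. Loops and pairs of parallel
edges count as cycles, and $|K|$ is the length of a cycle $K$. The method is
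close in spirit to McKay's bound for spanning trees \cite{McK}.

\begin{lemma}\label{cycles}
There are constants $a>0$ and $\Lambda_0\ge16$ with the following property.
Let $H$ be $4$-regular, with $v$ vertices and at most $\ell$ legs. Let
$\Lambda$ be an integer with
$\Lambda_0\le\Lambda\le\min(v^{1/11},\frac v{\ell+1})$. Put
$x:=\frac13(1-\frac4\Lambda)$ and
$$\Xi:=\sum_{\mathcal K}\prod_{K\in\mathcal K}x^{|K|},$$
where $\mathcal K$ runs over all families of at most $2\Lambda$ vertex disjoint
cycles, each of length at most $\Lambda$. Then $\Xi\ge a(\Lambda/\log v)^{1/2}$.
\end{lemma}

\proof
If $\sum_{|K|\le\Lambda}x^{|K|}\ge\Lambda$, the families with one member
suffice. So assume that this sum is less than $\Lambda$. As
$(1-4/\Lambda)^\Lambda\ge e^{-8}$, we get
$\sum_{|K|\le\Lambda}3^{-|K|}\le e^8\Lambda$. Let $k_0$ be the least even
integer with $3^{k_0/2}\ge v$. We may also assume $\Lambda>k_0$, since
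$\Xi\ge1$ and $k_0=O(\log v)$.

\emph{Removing the vertices with many returns.}
Give a non-backtracking walk of length $k$ the weight $3^{-k}$. Let $h(u)$ be
the total weight of such walks from $u$ to $u$ with $1\le k\le\Lambda$. Each of
them contains a segment which goes once around a cycle $K$. For given $K$ there
are at most $\Lambda$ choices of $k$, at most $\Lambda$ positions of the
segment, $2|K|$ ways to traverse $K$, and at most $3^{k-|K|}$ ways to complete
the walk. Hence
$$\sum_uh(u)\le2e^8\Lambda^4.$$
The set $X:=\{u:h(u)>\Lambda^{-6}\}$ therefore has size
$O(\Lambda^{10})=O(v/\Lambda)$. Delete $X$ and all legs, and call the resulting
graph $H_0$. It is simple, because a loop or a multiple edge at $u$ gives
$h(u)\ge1/9$. Its average degree is $\bar d\ge4-O(1/\Lambda)$.

\emph{Closed walks.}
Let $Q$ be the non-backtracking matrix of $H_0$, indexed by directed edges. Its
order is at most $4v$ and its eigenvalues have modulus at most $3$. Let $A$ and
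$D$ be the adjacency and degree matrices of $H_0$. The Ihara-Bass formula
\cite{Bas} reads
$$\det(\zeta I-Q)=(\zeta^2-1)^{\#E(H_0)-\#V(H_0)}\det P(\zeta),\qquad
P(\zeta):=\zeta^2I-\zeta A+D-I.$$
We need two standard consequences (compare \cite{KS,AHL}). If $\zeta$ is a
nonreal eigenvalue, then $P(\zeta)f=0$ for a unit vector $f$. So $\zeta$ is a
root of the real quadratic $f^*P(\zeta)f$, and $|\zeta|^2=f^*(D-I)f\le3$.
Next, the quadratic form of $P(\bar d-1)$ vanishes at the vector of all ones,
while $P(\zeta)$ is positive definite for large real $\zeta$. So $Q$ has a real
eigenvalue $\rho\ge\bar d-1$, and $x\rho\ge1-O(1/\Lambda)$.

Let $k_1$ be the largest odd integer not exceeding $\Lambda$, and consider
$$\Sigma:=\sum_{k=k_0}^{k_1}\frac{x^k\tr Q^k}{2k}.$$
Each real eigenvalue contributes a nonnegative amount, as one sees by grouping
every even $k$ with $k+1$. The nonreal eigenvalues together contribute at most
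$4v\sum_{k\ge k_0}3^{-k/2}=O(1)$ in modulus. Finally
$(x\rho)^k\ge1-O(k/\Lambda)$. Therefore
$$\Sigma\ge\tfrac12\log(\Lambda/\log v)-O(1).$$

\emph{From walks to cycles.}
The trace of $Q^k$ counts the closed, cyclically non-backtracking walks of
length $k$ in $H_0$. Each cycle of length $k$ accounts for $2k$ of them. Any
other such walk becomes, after one of its $k$ cyclic shifts, a concatenation of
two non-backtracking walks from $u$ to $u$, for some $u\notin X$. These walks
contribute at most $\frac12\sum_{u\notin X}h(u)^2=O(\Lambda^{-2})$ to $\Sigma$.
Consequently
$$S_0:=\sum_{K\subset H_0,\ |K|\le\Lambda}x^{|K|}
\ge\tfrac12\log(\Lambda/\log v)-O(1),\qquad S_0<\Lambda.$$
The cycles through a given vertex of $H_0$ contribute at most $\Lambda^{-6}$ to
$S_0$. So the cycles which meet a given set of at most $2\Lambda^2$ vertices
contribute at most $1$. Put $s:=\max(S_0-1,0)$ and choose disjoint cycles one
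after another. We obtain
$$\Xi\ge\sum_{i=0}^{2\Lambda}\frac{s^i}{i!}\ge\frac12e^s,$$
where the last step is Markov's inequality for a Poisson variable with mean
$s\le\Lambda$.
\qed

\begin{theo}\label{euler}
If $H$ has $v\ge1$ vertices of degree $4$ and at most $\ell$ legs, then
$$T(H)\ge\Big(\frac v{\ell+1}\Big)^{1/2}e^{-C\omega(v)}.$$
\end{theo}

\proof
Suppose that the pairings are fixed at all vertices outside a set $U$. Remove
these vertices and join the paired half-edges. This produces some number $c_1$
of closed trails, and a graph $H'$ on $U$ with at most $\ell$ legs. Averaging
over the fixed pairings, we have
\begin{equation}\label{resolve}
T(H)=\E\big[2^{c_1}T(H')\big].
\end{equation}
In particular we may assume that $H$ is $4$-regular. Let $T_v$ be the minimum of
$T$ over the $4$-regular graphs with $v$ vertices and at most $\ell$ legs.

Take $\Lambda$ as in Lemma \ref{cycles}, and let $U$ be a uniformly random set
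of $\lceil v/\Lambda\rceil\le2v/\Lambda$ vertices. A given set of
$k\le2\Lambda^2\le v/2$ vertices misses $U$ with probability at least
$(1-4/\Lambda)^k$. Hence all members of a family $\mathcal K$ from that lemma
occur among the $c_1$ closed trails with probability at least
$\prod_{K\in\mathcal K}x^{|K|}$. Since $2^{c_1}$ counts the subsets of these
trails, $\E\,2^{c_1}\ge\Xi$. Now (\ref{resolve}) yields
\begin{equation}\label{step}
T_v\ge a(\Lambda/\log v)^{1/2}\,T_{\lceil v/\Lambda\rceil}.
\end{equation}

Start with $v_1=v$. Put
$\Lambda_i:=\lfloor\min(v_i^{1/11},\frac{v_i}{\ell+1})\rfloor$ and
$v_{i+1}:=\lceil v_i/\Lambda_i\rceil$, and continue as long as
$\Lambda_i\ge\Lambda_0$. If the minimum is $v_i^{1/11}$, then
$v_{i+1}\le4v_i^{10/11}\le v_i^{21/22}$. Otherwise $v_{i+1}\le4(\ell+1)$ and
the process stops. So there are $O(\log\log3v)$ steps. The last $v_i$ is at
most $\Lambda_0^{11}(\ell+1)$, so the product of the numbers $\Lambda_i$ that
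were used is at least $v/(\Lambda_0^{11}(\ell+1))$. Multiply the inequalities
(\ref{step}) and use $T\ge1$ at the end.
\qed

\begin{corol}\label{eulcor}
A $4$-regular multigraph on $v$ vertices has at least
$v^{1/2}e^{-C\omega(v)}(3/2)^v$ Eulerian orientations.
\end{corol}

The exponent $1/2$ here is optimal. Indeed, the mean of $\eul(H)$ over all
pairings of $4v$ half-edges is $24^v/{4v\choose2v}\sim\sqrt{2\pi v}\,(3/2)^v$.

\section{Two copies versus a lift}

Fix $B\in\Omega(n,r)$ and $y\ge0$. We often omit $y$ from the notation. We
shall compare $A_B^2$ with $\E_\sigma A_{B^\sigma}$ term by term.

The terms are indexed by the functions $w:E\to\{0,1,2,3,4\}$ for which
$\mu_u:=4-\deg_wu\ge0$ at all vertices $u$. Put $\mu(w):=\sum_u\mu_u$. Call an
edge \emph{odd} if $w_e\in\{1,3\}$ and \emph{double} if $w_e=2$. Attach
$\ell_u=0,1,2,1,0$ legs to $u$ according as $\mu_u=0,1,2,3,4$. Legs count as odd
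half-edges. Discard the edges with $w_e\in\{0,4\}$, and the vertices at which
nothing is left. At each remaining vertex, the numbers of odd and of double
half-edges form one of the pairs
$$(4,0),\quad(2,0),\quad(2,1),\quad(0,2).$$
Thus the double edges form disjoint cycles and paths, and each end of such a
path carries two odd half-edges. Let $d(w)$ be the number of these cycles.
Delete the cycles and contract each of the paths to one vertex. The result is a
graph $H_w$ of the kind considered in \S3. It has $v(w)$ vertices of degree $4$
and $\ell(w)\le\mu(w)$ legs. Let $d'(w)$ be the number of components of $H_w$
which are cycles. Define
\begin{equation}\label{Rdef}
R(w):=(3/2)^{d(w)}\,T(H_w)\ge(3/2)^{d(w)+d'(w)}.
\end{equation}

\begin{lemma}\label{merge}
There are numbers $W(w)\ge0$ such that
\begin{equation}\label{merge1}
\E_\sigma A_{B^\sigma}=\sum_wW(w),\qquad A_B^2=\sum_wW(w)R(w),
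\end{equation}
\begin{equation}\label{merge2}
W(w)\le\sum_{M_1+M_2+M_3+M_4=w}\ \prod_{i=1}^4\wt(M_i).
\end{equation}
\end{lemma}

\proof
A \emph{$\sigma$-flow} of $w$ is a function $\psi$ with values $\pm1$ on the odd
half-edges and $0,\pm2$ on the double half-edges, subject to two conditions.
Its sum at every vertex is $0$. On the two halves of an edge $e$, its values
are opposite if $\sigma_e=0$ and equal if $\sigma_e=1$. Let $f_\sigma(w)$ be the
number of $\sigma$-flows. Put
$$\kappa(w):=\prod_eb_e^{w_e}\prod_u\kappa_{\mu_u},\qquad
(\kappa_0,\ldots,\kappa_4):=\big(1,\sqrt{2y},\,y,\,y\sqrt{2y},\,y^2\big).$$
We claim that the double matchings of $B^\sigma$ which project to $w$ have
total weight $\kappa(w)f_\sigma(w)$.

Such a double matching assigns to each half-edge at $u$ two values
$\gamma^0,\gamma^1$ with sum $w_e$, one at each copy of $u$. The two values are
interchanged between the ends of $e$ exactly when $\sigma_e=1$. Put
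$\psi=\gamma^0-\gamma^1$ at rows and $\psi=\gamma^1-\gamma^0$ at columns. Let
$2-\mu^0$ and $2-\mu^1$ be the degrees at the two copies of $u$, so that
$\mu^0+\mu^1=\mu_u$. Inspection of the five values of $\mu_u$ shows that
$\tau_{\mu^0}\tau_{\mu^1}$ equals $\kappa_{\mu_u}$ times the number of ways to
write $\mu^0-\mu^1$ as an ordered sum of $\ell_u$ terms $\pm1$. This is the
number of ways to define $\psi$ on the legs at $u$ so that its sum at $u$ is
$0$. Conversely, a $\sigma$-flow determines admissible values
$\gamma^0,\gamma^1$, because $\ell_u\le\min(\mu_u,4-\mu_u)$. The claim follows.

Define $W(w):=\kappa(w)\,\E_\sigma f_\sigma(w)$. By (\ref{avg}), the first
identity in (\ref{merge1}) holds. The lift with $\sigma=0$ consists of two
copies of $B$, so $A_B^2=\sum_w\kappa(w)f_0(w)$.

We compute both flow counts, writing $d,v,\ell$ for $d(w),v(w),\ell(w)$. For
$\sigma=0$ a cycle of double edges carries three flows. On a path of double
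edges the flow is determined by the four odd half-edges at its ends, and it
exists exactly when their values have sum $0$. So by (\ref{eulT})
$$f_0(w)=3^d\eul(H_w)=3^d(3/2)^v2^{\ell/2}\,T(H_w).$$
Now let $\sigma$ be uniform. A cycle of double edges carries three flows or one
flow, with equal probability. On an odd edge, any two prescribed values of
$\psi$ are compatible with probability $\frac12$. A vertex of degree $2$ in
$H_w$ admits $2$ assignments. A vertex of degree $4$ admits $6$, and for a
contracted path this holds whatever $\sigma$ is on the path. If $H_w$ has $v_2$
vertices of degree $2$, it has $2v+v_2-\ell/2$ edges. Hence
$$\E_\sigma f_\sigma(w)=2^d\,6^v\,2^{v_2}\,2^{-(2v+v_2-\ell/2)}
=2^d(3/2)^v2^{\ell/2}.$$
The quotient of the two counts is $R(w)$, which proves the second identity.
Finally
$$W(w)\le\kappa(w)f_0(w)=\sum_{\gamma+\gamma'=w}\wt(\gamma)\wt(\gamma'),$$
and (\ref{merge2}) follows from (\ref{split}).
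\qed

To apply Theorem \ref{euler} we must know that $H_w$ is usually large and has
few legs. This is the only place where the assumption $r\ge3$ is essential.

\begin{lemma}\label{typical}
There are $\delta,t_0>0$, depending only on $r$, with the following property.
Let $B\in\Omega(n,r)$, $y=y(p)$ and $\theta=\theta(p)$. Assume that
\begin{equation}\label{hyp}
\max\big(1-p,\tfrac1n\big)\le t\le t_0,\qquad Z_B(y)\le\theta^ne^{tn}.
\end{equation}
Call $w$ \emph{good} if $\mu(w)\le64tn$ and $v(w)+d(w)+d'(w)\ge\delta n$. Then
the sum of $W(w)$ over the good $w$ is at least $\frac12\sum_wW(w)$.
\end{lemma}

\proof
The sum of all $W(w)$ is an average of matching polynomials of matrices in
$\Omega(4n,r)$. By Lemma \ref{base} it is at least $\theta^{4n}$. We show that
each of the two ways of failing to be good has weight at most
$\frac14\theta^{4n}$. By (\ref{merge2}) it is enough to bound the weight of the
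corresponding quadruples of matchings. We take $t_0$ so small that
$p\ge\frac12$, $y\le\frac1r$ and $64t_0\le\delta$.

\emph{Many uncovered vertices.}
We have $\log(\theta(p)/\theta(1))\le-\log p+(1-p)\le3t$. Part 2 of Theorem
\ref{cited} and the inequality $(2y+\xi)\xi\le(y+\xi)^2$ give
$$Z_B(2y)\le\frac{Z_B(y)^2}{Z_B(0)}\le\frac{\theta^{2n}e^{2tn}}{\theta(1)^n}
\le\theta^ne^{5tn}.$$
The weight of a quadruple with sum $w$ contains $y$ to the power $\mu(w)/2$. So
the quadruples with $\mu(w)>64tn$ have total weight at most
$$2^{-32tn}Z_B(2y)^4\le(2^{-32}e^{20})^{tn}\theta^{4n}\le\tfrac14\theta^{4n}.$$

\emph{Few branchings.}
Now let $\mu(w)\le\delta n$ and $v(w)+d(w)+d'(w)<\delta n$. Consider the graph
formed by the edges with $w_e>0$. Call a vertex $u$ \emph{special} if
$\mu_u>0$, or if $u$ has degree at least $3$ in this graph. In each component
which is a cycle and has no special vertex so far, declare the first vertex, in
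a fixed order, to be special too. Along such a cycle $w$ is either constantly
$2$ or alternately $3$ and $1$, so there are at most $d(w)+d'(w)$ of them. A
vertex of degree at least $3$ with $\mu_u=0$ is a vertex of degree $4$ of
$H_w$, or an end of a contracted path. Thus the set $S$ of special vertices
satisfies
$$\#S\le\mu(w)+2v(w)+d(w)+d'(w)\le3\delta n.$$

A column outside $S$ meets at most one edge with $w_e=1$, and a column in $S$
meets at most four. So one of the four matchings contains at most
$n/4+\#S$ such edges. At the cost of a factor $4$ we assume that it is $M_4$.
We now bound the number of possible $M_4$ for given $M_1,M_2,M_3$.

Direct the edges of $M_4\setminus M_1$ from columns to rows, and those of
$M_1\setminus M_4$ from rows to columns. They form disjoint directed paths and
cycles. Each path starts at a vertex with $\mu_u>0$. Each cycle meets $S$,
since otherwise it would be a component of the support of $w$ without special
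vertices. Record the set $S$. For each special column record its edge in $M_4$,
if there is one. For each special row record whether it has the same edge in
$M_1$ and $M_4$. There are at most $r+1$ possibilities per special vertex.

Starting from each special vertex in turn, follow the directed edges up to the
next special vertex. At a row outside $S$ the next edge is its edge in $M_1$.
At a column outside $S$ the next edge is its edge $e$ in $M_4$, and only two
edges at this column have $w>0$. If $M_2$ or $M_3$ differs from $M_1$ at this
column, it reveals $e$. Otherwise $w_e=1$, and we record which of at most $r-1$
edges is $e$. The last case occurs at most $n/4+\#S$ times. The records
determine $M_4$. So the number of possible $M_4$ is at most
$$\sum_{s\le3\delta n}{2n\choose s}(r+1)^s(r-1)^{n/4+s}
\le(r-1)^{n/4}e^{\varepsilon(\delta)n},$$
where $\varepsilon(\delta)\to0$ as $\delta\to0$.

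Lemma \ref{base} and (\ref{hyp}) give $\sum_j(\beta_j-\frac1r)^2\le8tn$. Since
$y\le\frac1r\le\beta_j$, the Cauchy-Schwarz inequality shows that
$$\wt(M_4)\le\prod_j\beta_j\le r^{-n}\exp\Big(\sum_j(r\beta_j-1)\Big)
\le r^{-n}e^{r\sqrt{8t}\,n}.$$
Sum over $M_1,M_2,M_3$, and use (\ref{hyp}) and $\theta\ge\theta(1)$. The
quadruples under consideration have total weight at most
\begin{equation}\label{badweight}
4\,\theta^{4n}\Big(q_r\,e^{3t+r\sqrt{8t}+\varepsilon(\delta)}\Big)^n,\qquad
q_r:=\frac{(r-1)^{1/4}}{r\,\theta(1)}.
\end{equation}
Here $q_3=\frac34\,2^{1/4}<1$. For $r\ge4$ we have $\theta(1)>1/e$, so
$q_r<3^{1/4}e/4<1$. Choose first $\delta$ and then $t_0$ sufficiently small. As
$n\ge1/t_0$, the quantity (\ref{badweight}) is then at most
$\frac14\theta^{4n}$.
\qed

\begin{prop}\label{gain}
Under the assumptions (\ref{hyp}),
$$A_B(y)^2\ge t^{-1/2}e^{-C\omega(n)}\min_\sigma A_{B^\sigma}(y).$$
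\end{prop}

\proof
Let $w$ be good. If $v(w)\ge\delta n/2$, apply Theorem \ref{euler} with
$v(w)\le2n$ and $\ell(w)+1\le65tn$. By (\ref{omega}) it gives
$R(w)\ge t^{-1/2}e^{-C\omega(n)}$. Otherwise (\ref{Rdef}) gives
$R(w)\ge(3/2)^{\delta n/2}$, and the same bound holds because
$t^{-1/2}\le\sqrt n$. Now combine (\ref{merge1}) with Lemma \ref{typical}.
\qed

\section{The improved lower bounds}

We treat the matching polynomial first, and then its coefficients.

\begin{theo}\label{poly}
Let $r\ge3$, $B\in\Omega(n,r)$ and $p\in(0,1]$. Then
$$Z_B(y(p))\ge\Big(1-p+\frac1n\Big)^{-1/4}e^{-C\omega(n)}\,\theta(p)^n.$$
\end{theo}

\proof
Write $y=y(p)$, $\theta=\theta(p)$, and put $t:=1-p+\frac{\log3n}n$. Then
$t\le(1-p+\frac1n)\log3n$, so it suffices to prove
\begin{equation}\label{goal}
Z_B(y)\ge t^{-1/4}e^{-C\omega(n)}\theta^n.
\end{equation}
If $t>t_0$, this follows from Lemma \ref{base}. If $Z_B(y)>\theta^ne^{tn}$, it
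holds because $e^{tn}\ge3n\ge t^{-1/4}$. So we may assume (\ref{hyp}).

Let $B_0:=B$, and let $B_{k+1}$ be a $2$-lift of $B_k$ for which
$A_{B_{k+1}}(y)$ is smallest. Then $B_k\in\Omega(2^kn,r)$, and Lemma \ref{lift}
gives $Z_{B_k}\le Z_B^{2^k}\le(\theta e^t)^{2^kn}$. Hence every $B_k$ satisfies
(\ref{hyp}), with the same $t$. Put
$$a_k:=\log A_{B_k}(y)-2^{k+1}n\log\theta.$$
Lemma \ref{base} shows that $a_k\ge0$. Proposition \ref{gain} states that
$$2a_k\ge a_{k+1}+\tfrac12\log\tfrac1t-C\omega(2^kn).$$
Multiply by $2^{-k-1}$ and sum over $k$. With (\ref{omega}) we obtain
\begin{equation}\label{half}
A_B(y)\ge t^{-1/2}e^{-C\omega(n)}\theta^{2n}.
\end{equation}
Since $Z_B^2\ge A_B$, this proves (\ref{goal}).
\qed

The passage to a single coefficient follows Csikv\'ari \cite{Csi}. In addition
we have to allow for the dependence of the gain on $p$.

\begin{theo}\label{main}
For each $r\ge3$ there is a constant $C$ such that for all $B\in\Omega(n,r)$
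and $1\le m\le n$
$$\per_mB\ge\Big(\frac n{n-m+1}\Big)^{1/4}e^{-C(\log\log3n)^2}\,L_r(n,m).$$
\end{theo}

\proof
The case $m=n$ is Theorem \ref{poly} with $p=1$. Let $j:=n-m\ge1$ and
$s_0:=j/n$. By part 2 of Theorem \ref{cited}, the numbers
$y^k\per_{n-k}B/Z_B(y)$ form the distribution of a sum of independent Bernoulli
variables with means $y/(y+\xi_i)$. Choose $y>0$ so that this sum has mean $j$,
and write $y=y(1-s)$ with $s\in(0,1)$. Part 3 of Theorem \ref{cited} and Theorem
\ref{poly} give
\begin{equation}\label{coef}
\per_mB\ge{n\choose j}s_0^j(1-s_0)^m\,e^{ng(s)}
\Big(s+\frac1n\Big)^{-1/4}e^{-C\omega(n)},
\end{equation}
where $g(s):=\log\theta(1-s)-s_0\log y(1-s)$. Substitution shows that
$${n\choose j}s_0^j(1-s_0)^m\,e^{ng(s_0)}=L_r(n,m).$$
Differentiation gives
$$g'(s)=(s-s_0)\Big(\frac2s+\frac1{1-s}-\frac1{r-1+s}\Big),$$
and the second factor is at least $1/s$. So $g$ has its minimum at $s_0$. If
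$s\le s_0$, the theorem follows from (\ref{coef}). If $s=us_0$ with $u>1$, then
$$n\big(g(s)-g(s_0)\big)\ge j(u-1-\log u)\ge\tfrac14\log u-1.$$
As $s+\frac1n\le u(s_0+\frac1n)$, the theorem again follows from (\ref{coef}).
\qed

\begin{corol}\label{graphs}
Let $r\ge3$ and $G\in\Gamma(n,r)$. Then
$$\phi_G(n)\ge n^{1/4}e^{-C(\log\log3n)^2}
\Big(\frac{(r-1)^{r-1}}{r^{r-2}}\Big)^n.$$
If $\varepsilon>0$ is fixed and $n-m\le n^{1-\varepsilon}$, then
$\phi_G(m)\ge n^{\varepsilon/4-o(1)}\,r^mL_r(n,m)$.
\end{corol}

\begin{rem}
A cycle of length $2n$ has two perfect matchings, while (\ref{schr}) gives $1$.
So Theorem \ref{main} fails for $r=2$. In (\ref{badweight}) this shows up as
$q_2=1$. Our proof uses the combinatorics of matchings, and we make no claim
for the general hyperbolic polynomials of \cite{FG}.
\end{rem}

\section{An upper bound and a conjecture}

The following estimate is known \cite{SV,Csi}. We derive it in a form which can
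be compared directly with Theorem \ref{main}.

\begin{prop}\label{upper}
For all $1\le m\le n$ there is $G\in\Gamma(n,r)$ with
$$\phi_G(m)\le C\Big(\frac n{n-m+1}\Big)^{1/2}r^mL_r(n,m).$$
\end{prop}

\proof
Give each vertex $r$ half-edges, and join the two sides by a uniformly random
bijection. The mean of $\phi_G(m)$ is ${n\choose m}^2r^{2m}m!\,(rn-m)!/(rn)!$
\cite{FKM}. Write $k!=\eta(k)(k/e)^k$. The quotient of this mean by
$r^mL_r(n,m)$ is
$$\frac{\eta(n)\,\eta(rn-m)}{\eta(n-m)\,\eta(rn)}.$$
The sequence $\eta(k)$ is increasing, and $\eta(k)/\sqrt{k+1}$ lies between two
positive constants.
\qed

Thus the minimum of $\phi_G(n)$ on $\Gamma(n,r)$ exceeds Schrijver's bound by a
factor between $n^{1/4-o(1)}$ and $O(n^{1/2})$. We expect the upper estimate to
have the right exponent.

\begin{con}\label{conj}
For fixed $r\ge3$, uniformly in $B\in\Omega(n,r)$ and $1\le m\le n$,
$$\per_mB\ge\Big(\frac n{n-m+1}\Big)^{1/2}n^{-o(1)}L_r(n,m).$$
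\end{con}

Our argument loses a power of $n$ at one point only. Inequality (\ref{half})
has the exponent $1/2$ for the average over the lifts, and this exponent is
halved when we use $Z_B^2\ge A_B$. By Lemma \ref{lift},
$$A_B/Z_B^2=\E\,2^{-c(M+M')},$$
where $M$ and $M'$ are independent random matchings, chosen with probabilities
proportional to their weights. So the case $m=n$ of Conjecture \ref{conj} would
follow from the estimate $\E\,2^{-c(M+M')}\le n^{-1/2+o(1)}$ for the perfect
matchings of those $B\in\Omega(n,r)$ with $\per B\le3n\,\theta(1)^n$. This is
the order of the corresponding mean for two uniformly random permutations. We
have not been able to prove it for sparse matrices.

\end{document}
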